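# A central limit theorem for the multivariate quantile process of an arbitrary distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantile function of a law $\nu$ on $\mathbb R^d$ is the optimal transport map from a fixed reference law to $\nu$. For a log-concave reference with bounded support, we prove that the centred empirical quantile process converges at rate $\sqrt n$ to a Gaussian random distribution, **for every $\nu$ and every $d$**. The bootstrap is always consistent. For $d\le3$, under a moment condition alone, the process can be centred at the true quantile function. For $d\ge4$ this is false, and the worst-case error of the potential is $n^{-2/d}$ up to logarithms.

## 1. Introduction and results

Zwingmann and Holzmann [30] showed that the Gaussian limit of the univariate quantile process, and the bootstrap, survive a discontinuous density if the topology is weakened. Beare and Kaji [1] found the exact condition for convergence in $L^1(0,1)$. Smooth averages of quantiles need no density at all (Stigler [28]). These results rest on the formula $Q=F^{-1}$, and no such explicit formula exists for multivariate quantiles [4, 15].

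### Previous results for $d\ge2$

Limit theorems for the empirical transport map or its potential are known in the following cases.

* **Finitely supported $\nu$:** Sadhu, Goldfeld and Kato [26].
* **Regular $\nu$ and $d\in\{2,3\}$.** Goldman and Huesmann [10] treat the uniform law on the torus. González-Sanz, Mordant and Sheng [11] obtain fast rates, an $L^q$ limit theorem for potentials, and the bootstrap. González-Sanz, Sheng, Wu and Avella Medina [12] and Kono [17] treat functionals of the map when $\nu$ has a positive $C^{1,\alpha}$ density on a smooth convex body. Kono also shows that the map has no nonzero weak limit in $L^2$, so a weaker topology is necessary.

In higher dimensions there are limit theorems for related objects: the transport cost [5, 9], and kernel-smoothed maps between smooth laws on the torus [20]. For arbitrary targets and suitable references, the potential is Lipschitz in $W_2$ [18, 25]. This gives the rate $n^{-1/d}$ for $d\ge5$, but no limit law.

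To my knowledge, the theorems below are the first to remove the regularity assumptions on $\nu$, and the first to cover non-discrete $\nu$ in every dimension.

### Setting

Fix a log-concave probability density $\rho$ on $\mathbb R^d$, such as the uniform density on a cube or ball, or the Gaussian density. We also write $\rho$ for the measure. Let $\Omega$ be the interior of its support. Then $\rho$ is positive and locally Lipschitz on $\Omega$, and it decays exponentially.

Fix a closed ball $B_0\subset\Omega$. By McCann's theorem [21], each probability measure $\mu$ on $\mathbb R^d$ has a unique convex potential $\varphi_\mu:\Omega\to\mathbb R$ with $\int_{B_0}\varphi_\mu=0$ whose gradient $Q_\mu$ pushes $\rho$ to $\mu$. The map $Q_\mu$ is the *quantile function* of $\mu$.

Let $\nu_n$ be the empirical measure of i.i.d. $Y_1,\dots,Y_n\sim\nu$. We write $\varphi,Q$ for the objects attached to $\nu$, and $\varphi_n,Q_n$ for those attached to $\nu_n$.

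A *window* is a compact convex set $K$ with $B_0\subset K\subset\Omega$. A *test function* is a bounded measurable $h$ with compact support in $\Omega$ and $\int h\,dx=0$. Put
$$\theta_h(\mu)=\int h\,\varphi_\mu\,dx .$$
For a Lipschitz vector field $\xi$ with compact support in $\Omega$, we have $\int\xi\cdot Q_\mu=\theta_{-\operatorname{div}\xi}(\mu)$. For any bounded $g$ with compact support in $\Omega$, we have $\int g\varphi_\mu=\theta_{g^\circ}(\mu)$, where $g^\circ=g-(\int g)1_{B_0}/|B_0|$.

Our only standing hypothesis is the following.

**(H)** Either $\Omega$ is bounded, or $\nu$ gives full mass to the interior of the convex hull of its support.

For bounded $\Omega$ this is no condition on $\nu$. For a Gaussian reference it holds whenever $\nu$ has a density. Since we assume no moments, we centre at the truncated mean
$$\bar\varphi_n(x)=\mathbb E\big[(-n)\vee\varphi_n(x)\wedge n\big].$$

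**Theorem 1 (every distribution, every dimension).** *Assume (H).*

*(a) For each test function $h$ there is a bounded Borel function $f_h$ with $\int f_h\,d\nu=0$ such that, in $L^1_{\rm loc}(\Omega)$ modulo constants,*
$$f_h\circ Q=\lim_{t\to0}\frac{\varphi_{\nu+tQ_\#h}-\varphi}{t}.\tag{1}$$
*Here $Q_\#h$ is the image of the signed measure $h\,dx$. Moreover, $f_h=0$ $\nu$-a.e. if and only if $Q_\#h=0$.*

*(b) We have*
$$\int h\,(\varphi_n-\bar\varphi_n)=\frac1n\sum_{i=1}^nf_h(Y_i)+o_P(n^{-1/2}).$$
*For every $s>d/2$,*
$$\sqrt n(\varphi_n-\bar\varphi_n)\Rightarrow\mathbb G\ \text{ in }H^{-s}_{\rm loc}(\Omega),\qquad \sqrt n(Q_n-\nabla\bar\varphi_n)\Rightarrow\nabla\mathbb G\ \text{ in }H^{-s-1}_{\rm loc}(\Omega),$$
*where $\mathbb G$ is centred Gaussian with $\operatorname{Var}\langle\mathbb G,g\rangle=\int f_{g^\circ}^2\,d\nu$. If $\mathbb E|Y_1|<\infty$, then $\bar\varphi_n$ may be replaced by $\mathbb E\varphi_n$.*

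*(c) The same weak limits hold if the $n$-th sample is drawn from a law $P_n$, where $P_n\to\nu$ weakly at any rate. In particular, the bootstrap, centred at its own truncated mean, is consistent almost surely.*

**Theorem 2 (true centring).** *Let $\Omega$ be bounded and $d\le3$. Suppose $\nu$ has a finite moment of some order $q>2d/(4-d)$. Then for every window $K$,*
$$\sqrt n(\varphi_n-\varphi)\Rightarrow\mathbb G\quad\text{in }L^1(K).$$
*Hence $\sqrt n(Q_n-Q)\Rightarrow\nabla\mathbb G$ as random distributions.*

*More generally, if the sample is drawn from $P_n\to\nu$ with bounded $q$-th moments, then $\sqrt n(\varphi_n-\varphi_{P_n})$ has the same limit. In particular, the ordinary bootstrap $\sqrt n(\varphi_n^*-\varphi_n)$ is consistent almost surely.*

**Theorem 3 (the threshold is sharp).** *Let $\Omega$ be bounded and $d\ge4$.*

*(a) For every window $K$ and every $R$ there is a $C$ such that, for all $\nu$ supported in $\{|y|\le R\}$ and all $n\ge2$,*
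$$\mathbb E\|\varphi_n-\varphi\|_{L^1(K)}\le Cn^{-2/d}(\log n)^d,\qquad \mathbb E\|Q_n-Q\|_{L^1(K)}\le Cn^{-1/d}(\log n)^{d/2}.$$

*(b) There are a compactly supported $\nu$, a Lipschitz field $\xi$ with compact support in $\Omega$, and $c>0$ such that*
$$\liminf_n\ \mathbb P\Big(\int\xi\cdot(Q_n-Q)\le-cn^{-2/d}\Big)>\tfrac12 .$$
*So the exponent $2/d$ is optimal, and $\sqrt n\int\xi\cdot(Q_n-Q)$ has no centred Gaussian limit.*

**Remarks.**

1. If $\nu$ has a density, then $Q$ is a.e. invertible, so the limit variance is positive for every $h\ne0$. For every $\nu$, the variance is consistently estimated by $\int f_{h,\nu_n}^2d\nu_n$, where $f_{h,\nu_n}$ solves the linear system (2) below. This follows from Step 1 of Section 4.
2. For two independent samples of equal size from the same law, the centrings cancel. Thus $\sqrt n(Q_n-Q_n')\Rightarrow\sqrt2\,\nabla\mathbb G$ in every dimension.
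3. Let $\rho$ be uniform on $(0,1)$ and $h=-\xi'$. Solving (2) and passing to the limit gives $f_h(y)=\int_0^y\xi(F(z))\,dz+\text{const}$. So $\nabla\mathbb G=V\,dQ$, with $V$ a Brownian bridge, in agreement with [30].
4. The spherical uniform reference of [15] is not log-concave and is not covered. I do not claim that the moment condition in Theorem 2 or the logarithms in Theorem 3 are optimal.

### The method

For smooth, strongly convex $\varphi$, the limit $u$ in (1) formally solves $-\operatorname{div}(\rho\,(D^2\varphi)^{-1}\nabla u)=h$. Earlier work relies on regularity theory for this equation. In general $D^2\varphi$ is a degenerate, singular matrix measure, and that theory is unavailable.

We instead solve the discrete equation for a finitely supported target and perturb the potential by the solution itself. Log-concavity bounds the linearization error from one side, and conservation of mass makes the bound two-sided. The resulting quadratic remainder has a constant independent of the target (Lemma 4). It yields both the continuity of influence functions and a bound on their entropy.

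**Notation.** We write $\mu(f)=\int f\,d\mu$ and $\|\mu\|$ for the total variation norm. Put
$$\psi_\mu(y)=\sup_{x\in\Omega}\{x\cdot y-\varphi_\mu(x)\},\qquad \psi=\psi_\nu .$$
Let $O=\mathbb R^d$ if $\Omega$ is bounded, and otherwise let $O$ be the interior of the convex hull of $\operatorname{supp}\nu$. Under (H), $\nu(O)=1$.

## 2. Compactness

The following facts are standard.

**Lemma 1.** *For each window $K$ there is $\eta_K>0$ such that $\varphi_\mu$ is $2R$-Lipschitz on $K$ for all $\mu$ in the convex set*
$$\mathcal P(K,R)=\{\mu:\mu(|y|>R)\le\eta_K\}.$$
*If $\mu_n\to\mu$ weakly, then $\varphi_{\mu_n}\to\varphi_\mu$ locally uniformly and $Q_{\mu_n}\to Q_\mu$ a.e. If $\mu_n\to\nu$, then also $\psi_{\mu_n}\to\psi$ locally uniformly on $O$.*

*Proof.* Fix $\delta<\operatorname{dist}(K,\Omega^c)$. Let $x\in K$ and $0\neq y\in\partial\varphi_\mu(x)$. The cone
$$\{x':|x'-x|\le\delta,\ (x'-x)\cdot y\ge|x'-x||y|/2\}$$
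has $\rho$-mass at least $2\eta_K$, for some $\eta_K>0$ independent of $x,y$. By monotonicity, $|Q_\mu|\ge|y|/2$ a.e. on this cone. Hence $|y|\le2R$.

A weakly convergent sequence is tight, so its potentials are equi-Lipschitz on each window. Along a locally uniformly convergent subsequence the gradients converge a.e., and uniqueness identifies the limit as $\varphi_\mu$.

Extend the potentials by $+\infty$ outside $\overline\Omega$. They converge off $\partial\Omega$, so they epi-converge, and so do their conjugates. The conjugates therefore converge locally uniformly on the interior of $\{\psi<\infty\}$ [24, Theorems 7.17 and 11.34]. This convex set is $\mathbb R^d$ if $\Omega$ is bounded, and its closure always contains $\operatorname{supp}\nu$. So its interior contains $O$. ∎

## 3. Uniform estimates for finitely supported targets

Let $\mu=\sum_{i=1}^Np_i\delta_{y_i}$, with distinct $y_i$ and all $p_i>0$. We identify vectors in $\mathbb R^N$ with functions on $\operatorname{supp}\mu$. For $w\in\mathbb R^N$ define the cells and their masses by
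$$C_i(w)=\{x\in\Omega:\ x\cdot y_i-w_i\ge x\cdot y_j-w_j\ \ \forall j\},\qquad M_i(w)=\rho(C_i(w)).$$
For $w_i=\psi_\mu(y_i)$ we have $\varphi_\mu(x)=\max_i(x\cdot y_i-w_i)$ and $M(w)=p$. Put
$$c_{ij}=\frac1{|y_i-y_j|}\int_{C_i\cap C_j}\rho\,d\mathcal H^{d-1},\qquad (Lg)_i=\sum_{j\neq i}c_{ij}(g_i-g_j),$$
$$\mathcal E(g)=\langle Lg,g\rangle=\sum_{i<j}c_{ij}(g_i-g_j)^2 .$$

If $\mathcal E(g)=0$, then $g\circ Q_\mu$ has zero distributional gradient in $\Omega$, so $g$ is constant. Hence, for each test function $h$, there is a unique $f=f_{h,\mu}$ with
$$(Lf)_i=\int_{C_i}h\,dx\quad(1\le i\le N),\qquad \mu(f)=0.\tag{2}$$

**Lemma 2.** *Let $\mu_0,\mu_1$ be finitely supported and $\mu_s=(1-s)\mu_0+s\mu_1$. Then*
$$\theta_h(\mu_1)-\theta_h(\mu_0)=\int_0^1(\mu_1-\mu_0)(f_{h,\mu_s})\,ds.$$

*Proof.* On the open set where all $M_i>0$, the map $M$ is $C^1$ with $DM=-L$. This is known [14, 16], and we recall the argument.

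Each hyperplane $H_{ij}=\{x\cdot(y_j-y_i)=w_j-w_i\}$ meets $\Omega$, since it separates two cells of positive mass. For fixed $i$ these hyperplanes are distinct: if $H_{ij}=H_{ik}$, then $y_i,y_j,y_k$ are collinear and the middle one has a null cell. So $H_{ij}\cap H_{ik}$ and $H_{ij}\cap\partial\Omega$ are $\mathcal H^{d-1}$-null, and $c_{ij}$ is continuous in $w$ by dominated convergence. Fubini's theorem gives $\partial M_i/\partial w_j=c_{ij}$ for $j\ne i$. Invariance under adding a constant to $w$ gives the diagonal entries.

By the inverse function theorem, $w$ modulo constants is a $C^1$ function of $p$, with $dp=-L\,dw$. Therefore
$$d\theta_h=-\sum_i\Big(\int_{C_i}h\Big)dw_i=-\langle Lf,dw\rangle=\langle f,dp\rangle .$$
The support of $\mu_s$ is constant for $0<s<1$, and $\theta_h(\mu_s)$ is continuous on $[0,1]$ by Lemma 1. Integrating in $s$ gives the claim. ∎

**Lemma 3.** *Let $\mu,\mu'\in\mathcal P(K,R)$ be finitely supported. The following bounds hold with $C$ depending only on $\rho,B_0,K,R$.*

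*(a) For $v=g\circ Q_\mu$,*
$$[v]_K^2:=\iint_{K\times K}\frac{|v(x)-v(x')|^2}{|x-x'|^{d+1/2}}\,dx\,dx'\le C\,\mathcal E(g).$$

*(b) $\|f_{h,\mu}\|_\infty\le C\|h\|_\infty$ for test functions $h$ supported in $K$.*

*(c) $\|\varphi_\mu-\varphi_{\mu'}\|_{L^1(K)}\le C\|\mu-\mu'\|$.*

*Proof.* (a) We use the translation estimate from finite-volume theory [8], which was brought into semidiscrete transport in [22].

Fix $z$. For a.e. $x$ with $x,x+z\in K$, the segment $[x,x+z]$ passes from cell to cell through facets, transversally. At a passage from $C_i$ to $C_j$ we have $z\cdot(y_j-y_i)>0$. These numbers sum to $z\cdot(Q_\mu(x+z)-Q_\mu(x))\le4R|z|$. By Cauchy–Schwarz,
$$|v(x+z)-v(x)|^2\le4R|z|\sum_{\text{facets crossed}}\frac{(g_i-g_j)^2}{|z\cdot(y_i-y_j)|}.$$
The set of such $x$ whose segment crosses $C_i\cap C_j$ has volume at most $c_{ij}|z\cdot(y_i-y_j)|/\min_K\rho$. Hence
$$\int_{K\cap(K-z)}|v(x+z)-v(x)|^2dx\le C|z|\,\mathcal E(g).$$
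Integrate against $|z|^{-d-1/2}dz$ over $|z|\le\operatorname{diam}K$.

(b) We use Stampacchia's truncation method [27]. Let $\|h\|_\infty=1$, and shift $f$ by a constant so that $u=f\circ Q_\mu$ has median zero on $K$. For $\lambda\ge0$ put
$$g=(f-\lambda)_+,\qquad v=(u-\lambda)_+,\qquad I(\lambda)=\int_Kv,\qquad V(\lambda)=|\{u>\lambda\}\cap K|.$$
Then
$$\mathcal E(g)\le\langle Lf,g\rangle=\int hv\le I(\lambda).\tag{3}$$

Since $v$ vanishes on half of $K$, we have $\|v\|_{L^2(K)}\le C[v]_K$. The fractional Sobolev embedding [6, Theorem 6.7] then gives $\|v\|_{L^r(K)}\le C[v]_K$, with $r=4d/(2d-1)>2$. By Hölder's inequality, (a) and (3), we get $I^2\le CI\,V^{2-2/r}$. Thus
$$I\le CV^\beta,\qquad \beta=2-2/r>1.$$

In particular $I(0)\le C$. Since $I'=-V$ a.e., the function $I^{1-1/\beta}$ decreases at a rate bounded below for as long as it is positive. So $I(\lambda_0)=0$ for some $\lambda_0\le C$. By (3), $(f-\lambda_0)_+$ is constant, and hence zero. Thus $f\le\lambda_0$ on all of $\operatorname{supp}\mu$.

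The same argument for $-h$ shows that $f$ has oscillation at most $C$. This proves (b), since $\mu(f_{h,\mu})=0$.

(c) Apply Lemma 2 and (b) with $h=g^\circ$, where $g=1_K\operatorname{sign}(\varphi_\mu-\varphi_{\mu'})$. ∎

The next lemma is the key estimate. Log-concavity of cell masses has been used for other purposes, for example in [2, 25]. Part (c) is a discrete relative of Lin's contact-set estimate [19].

**Lemma 4.** *Let $\mu$ be finitely supported, let $h$ be a test function with $|h|\le\rho$, and let $f=f_{h,\mu}$. For $|t|\le1/2$ put*
$$\varphi^t(x)=\max_i\{x\cdot y_i-\psi_\mu(y_i)+tf(y_i)\},\qquad \mu^t=(\nabla\varphi^t)_\#\rho,$$
*and $\psi^t(y)=\sup_{x\in\Omega}\{x\cdot y-\varphi^t(x)\}$. Then:*

*(a) $\mu^t\le e^{|t|}\mu$, and $\|\mu^t-\mu-t(Q_\mu)_\#h\|\le2t^2$.*

*(b) $\|\varphi^t-\varphi_\mu-tf\circ Q_\mu\|_{L^1(\rho)}\le2t^2\|f\|_\infty$.*

*(c) $\psi_\mu-\psi^t=tf$ outside a set of $\mu$-mass at most $2t^2$.*

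*Proof.* The set $\{(x,w):x\in C_i(w)\}$ is convex, so $M_i$ is log-concave by Prékopa's theorem [23]. Let $w_i=\psi_\mu(y_i)$ and $k_i=p_i^{-1}\int_{C_i}h\in[-1,1]$. By (2) and $DM=-L$, the concave function $t\mapsto\log M_i(w-tf)$ has derivative $k_i$ at $0$. Hence
$$\mu^t(\{y_i\})=M_i(w-tf)\le p_ie^{tk_i}\le p_i(1+tk_i+t^2).$$
So the measure
$$\sigma=\mu+t(Q_\mu)_\#h+t^2\mu-\mu^t$$
is nonnegative. Its mass is exactly $t^2$, because $\mu$ and $\mu^t$ are probability measures and $\int h=0$. This proves (a).

The definitions give, almost everywhere,
$$tf\circ Q_\mu\le\varphi^t-\varphi_\mu\le tf\circ\nabla\varphi^t.$$
So the norm in (b) is at most $t(\mu^t-\mu)(f)$. Since $\|\mu^t-\mu\|\le|t|+2t^2\le2|t|$, this proves (b).

If $\mu^t(\{y_i\})>0$, then $\psi^t(y_i)=w_i-tf(y_i)$. Otherwise $\sigma(\{y_i\})\ge p_i/2$. This proves (c). ∎

## 4. Continuity of the influence function

Resampling one observation passes through measures that give it an atypical weight. We therefore need convergence of influence functions at individual atoms, whatever their weights.

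**Proposition 5.** *Assume (H). Then Theorem 1(a) holds. Moreover, for each $h$ there is a Borel set $S$ with $\nu(S)=1$ and the following property. Whenever finitely supported $\mu_n$ converge weakly to $\nu$, and $y_n\in\operatorname{supp}\mu_n$ converge to $y\in S$, we have*
$$f_{h,\mu_n}(y_n)\to f_h(y).$$

*Proof.* By scaling, assume $|h|\le\rho$. Take any such sequence $\mu_n$. Write $f_n=f_{h,\mu_n}$, $u_n=f_n\circ Q_{\mu_n}$ and $\psi_n=\psi_{\mu_n}$, and let $\varphi_n^t,\mu_n^t$ be as in Lemma 4. By tightness and Lemma 3(b), $\sup_n\|f_n\|_\infty<\infty$. Throughout, $0<|t|\le1/2$.

*Step 1: $u_n$ converges.* Fix a window $K\supset\operatorname{supp}h$. The measures $\mu_n^t$ and $\mu_{n,t}:=(Q_{\mu_n})_\#(\rho+th)$ are both at most $2\mu_n$. So for some $R$ they all lie in $\mathcal P(K,R)$. The function $\varphi_n^t$ is the potential of $\mu_n^t$ up to a constant. Lemmas 3(c), 4(a) and 4(b) therefore give
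$$\inf_{c\in\mathbb R}\Big\|\frac{\varphi_{\mu_{n,t}}-\varphi_{\mu_n}}t-u_n-c\Big\|_{L^1(K)}\le C|t|,$$
uniformly in $n$ and $t$.

By Lemma 1, $\mu_{n,t}\to\nu+tQ_\#h$, so for fixed $t$ the difference quotient converges in $L^1(K)$. Hence $(u_n)$ is Cauchy in $L^1(K)$ modulo constants, for every $K$.

The $u_n$ are uniformly bounded and have $\rho$-mean zero, so they converge in $L^2(\rho)$ to a bounded function $u$. This $u$ is the limit in (1), so it does not depend on the sequence $(\mu_n)$. Consequently
$$\gamma_n:=(\mathrm{id},f_n)_\#\mu_n=(Q_{\mu_n},u_n)_\#\rho\ \longrightarrow\ \gamma:=(Q,u)_\#\rho$$
weakly on $\mathbb R^{d+1}$.

*Step 2: $\varphi_n^t$ converges.* We claim that $\varphi_n^t\to\Phi^t$ on $\Omega$, where
$$\Phi^t(x)=\sup\{x\cdot y-\psi(y)+tz:\ (y,z)\in\operatorname{supp}\gamma,\ y\in O\}.$$
The $\varphi_n^t$ are convex and within $C|t|$ of $\varphi_{\mu_n}$. So it suffices to identify an arbitrary locally uniform subsequential limit $\varphi'$.

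Each point of $\operatorname{supp}\gamma$ is a limit of points of $\operatorname{supp}\gamma_n$, and $\psi_n\to\psi$ locally uniformly on $O$. Hence $\varphi'\ge\Phi^t$.

Along the subsequence, $T_n:=\nabla\varphi_n^t\to T:=\nabla\varphi'$ a.e. Lemma 4(a) gives $T_\#\rho\le e^{|t|}\nu$, so $T\in O$ a.e. Consider the identity
$$\varphi_n^t(x)=x\cdot T_n(x)-\psi_n(T_n(x))+tf_n(T_n(x)).$$
All terms but the last converge a.e. So $f_n\circ T_n$ converges a.e. to some $Z$, and
$$\varphi'(x)=x\cdot T(x)-\psi(T(x))+tZ(x)\ \text{ a.e.},\qquad (T,Z)_\#\rho\le e^{|t|}\gamma.\tag{4}$$
The second relation is the limit of $(T_n,f_n\circ T_n)_\#\rho\le e^{|t|}\gamma_n$. By (4), $\varphi'\le\Phi^t$ a.e. Both functions are finite and convex, so they are equal.

*Step 3: convergence at atoms.* For $y\in O$ put
$$G_t(y)=\inf_{x\in\Omega}\{\Phi^t(x)-x\cdot y+\psi(y)\}.$$
This Borel function does not depend on $(\mu_n)$. Let $y_n\in\operatorname{supp}\mu_n$ converge to $y\in O$. For every $x\in\Omega$ we have $tf_n(y_n)\le\varphi_n^t(x)-x\cdot y_n+\psi_n(y_n)$. Hence
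$$\limsup_n\,tf_n(y_n)\le G_t(y).\tag{5}$$

On the other hand, (4) gives $G_t(T)\le tZ$ a.e., and therefore
$$\gamma\{(y,z):G_t(y)\le tz\}\ge e^{-|t|}.$$
It follows that $\gamma$ gives full mass to the set
$$\Sigma=\bigcup_{j\ge2}\big\{(y,z):\ y\in O\cap\operatorname{supp}\nu,\ \ G_{1/j}(y)\le z/j,\ \ G_{-1/j}(y)\le-z/j\big\}.$$

If $(y,z)\in\Sigma$, then (5) with $t=\pm1/j$ shows that $f_n(y_n)\to z$ for every admissible choice of $\mu_n$ and $y_n\to y$. Such choices exist because $y\in\operatorname{supp}\nu$. So $\Sigma$ contains at most one point above each $y$.

Let $f_h(y)$ be a bounded Borel version of the conditional mean of $z$ given $y$ under $\gamma$, and let $S=\{y:(y,f_h(y))\in\Sigma\}$. Then $\nu(S)=1$, $u=f_h\circ Q$, and the stated convergence holds.

*Step 4: degeneracy.* If $Q_\#h=0$, then $f_h=0$ $\nu$-a.e. by (1). Conversely, suppose $f_h=0$ $\nu$-a.e. Then $\Phi^t$ does not depend on $t$. Since $|\Phi^t-\varphi|\le C|t|$, we get $\Phi^t=\varphi$, and so $\mu_n^t\to\nu$. Passing to the limit in Lemma 4(a) gives $|t|\,\|Q_\#h\|\le2t^2$ for all small $t$. Thus $Q_\#h=0$. ∎

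## 5. Proof of Theorem 1(b) and (c)

We use the Efron–Stein linearization of del Barrio and Loubes [5], and treat samples from $P_n\to\nu$ directly.

By Skorokhod's theorem, there are i.i.d. sequences $((Y_{n,i})_n,Y_i)$, $i\ge0$, with $Y_{n,i}\sim P_n$, $Y_i\sim\nu$ and $Y_{n,i}\to Y_i$ a.s. If $P_n=\nu$, take $Y_{n,i}=Y_i$. Let $\nu_n$ be the empirical measure of $Y_{n,1},\dots,Y_{n,n}$. Hoeffding's inequality and the Borel–Cantelli lemma give $\nu_n\to\nu$ a.s.

**Localization.** Fix a window $K$, and choose $R$ with $\sup_nP_n(|y|>R)\le\eta_K/4$. Let $\chi(\mu)\in[0,1]$ be a Lipschitz function of the number $\mu(|y|>R)$, equal to $1$ on $[0,\eta_K/2]$ and to $0$ on $[3\eta_K/4,1]$. On $K$ put
$$\tilde\varphi_\mu=\chi(\mu)\varphi_\mu,\qquad \tilde\theta_h(\mu)=\int h\tilde\varphi_\mu .$$
Then $|\tilde\varphi_\mu|\le C$ and $\mathbb P(\chi(\nu_n)\ne1)\le e^{-cn}$. So, for large $n$,
$$\sup_K|\bar\varphi_n-\mathbb E\tilde\varphi_{\nu_n}|\le2ne^{-cn}.$$
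It therefore suffices to study $X_n=\sqrt n(\tilde\varphi_{\nu_n}-\mathbb E\tilde\varphi_{\nu_n})$ on $K$.

Suppose now that $P_n=\nu$ has a first moment. Lemma 1 and Markov's inequality give $\sup_K|\varphi_n|\le C\int|y|\,d\nu_n$. Conditioning on $Y_1$ shows that $\mathbb E[|Y_1|;\chi(\nu_n)\ne1]\le Ce^{-cn}$. So $\mathbb E\varphi_n$ is also exponentially close to $\mathbb E\tilde\varphi_{\nu_n}$ on $K$.

**Tightness.** Let $n\ge4/\eta_K$, and change one observation. Either $\chi$ vanishes before and after the change, or both empirical measures lie in $\mathcal P(K,R)$. By Lemma 3(c), $\tilde\varphi_{\nu_n}$ changes by at most $C/n$ in $L^1(K)$. The Efron–Stein inequality gives
$$\mathbb E\Big|\int gX_n\Big|^2\le C\|g\|_\infty^2\quad\text{for }g\text{ supported in }K.$$

Take $g(x)=\zeta(x)e^{-i\omega\cdot x}$, with $\zeta$ smooth and supported in $K$, and integrate against $(1+|\omega|^2)^{-s'}d\omega$. This shows that $\sup_n\mathbb E\|\zeta X_n\|^2_{H^{-s'}}<\infty$ for $s'>d/2$. By Rellich's theorem, $\zeta X_n$ is tight in $H^{-s}$ for $s>s'$.

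**Linearization.** For a test function $h$ supported in $K$, put
$$Z_n=\tilde\theta_h(\nu_n)-\frac1n\sum_{i=1}^nf_h(Y_i).$$
Let $Z_n'$ and $\nu_n'$ be obtained by replacing index $1$ by index $0$. The variables $n(Z_n-Z_n')$ are uniformly bounded.

Almost surely, $\chi(\nu_n)=\chi(\nu_n')=1$ for large $n$. With $\mu_{n,s}=s\nu_n+(1-s)\nu_n'$, Lemma 2 then gives
$$n(Z_n-Z_n')=\int_0^1\big[f_{h,\mu_{n,s}}(Y_{n,1})-f_{h,\mu_{n,s}}(Y_{n,0})\big]ds-f_h(Y_1)+f_h(Y_0).$$
For $0<s<1$, both $Y_{n,0}$ and $Y_{n,1}$ lie in $\operatorname{supp}\mu_{n,s}$, and $\mu_{n,s}\to\nu$. Also $Y_0,Y_1\in S$ a.s. By Proposition 5 and Lemma 3(b), the right side tends to zero a.s.

The Efron–Stein inequality and bounded convergence yield
$$n\operatorname{Var}Z_n\le\tfrac12\,\mathbb E\big[n^2(Z_n-Z_n')^2\big]\to0 .$$
This is the claimed linear expansion. The classical central limit theorem identifies the limit of every $\int gX_n$, and tightness gives the weak convergence.

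For the bootstrap, condition on the data and let $P_n$ be its empirical measure. ∎

## 6. Entropy of the influence functions

From now on $\Omega$ is bounded. Fix $K$ and $R$. Let $\mathcal T$ be the set of test functions supported in $K$ with $\|h\|_\infty\le c_0$. Here $c_0>0$ is so small that $|h|\le\rho$, and $\|f_{h,\mu}\|_\infty\le1$ for all finitely supported $\mu\in\mathcal P(K,R)$.

For a finitely supported probability measure $\pi$ and $A\ge1$, put
$$\mathcal F(\pi,A)=\{0\}\cup\{f_{h,\mu}:\ h\in\mathcal T,\ \mu\in\mathcal P(K,R),\ \operatorname{supp}\mu=\operatorname{supp}\pi,\ \pi\le A^2\mu\}.$$
The operator $L$ varies over this class. Nevertheless, the class has essentially the entropy of the class of convex functions.

**Lemma 6.** *Let $\mathfrak m=1+\int|y|^qd\pi$ and $\alpha=d/2+d/q$. For $0<\varepsilon\le1$, the covering numbers satisfy*
$$\log\mathcal N\big(A\varepsilon,\mathcal F(\pi,A),L^2(\pi)\big)\le C\,\mathfrak m^{d/(2q)}\,\varepsilon^{-\alpha}\big(\log(e/\varepsilon)\big)^{1+\alpha},$$
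*with $C$ independent of $\pi$, $A$ and $\varepsilon$. If $\pi$ is supported in $\{|y|\le R\}$, the bound holds with $\alpha=d/2$ and $\mathfrak m=1$.*

*Proof.* Let $\delta=2^{-J}$ with $J\ge1$, and let $B$ be the centred ball of radius $\ell=(\mathfrak m/\delta^2)^{1/q}$. Then $\pi(B^c)\le\delta^2$. In the compactly supported case take $\ell=R\vee1$.

For $f=f_{h,\mu}$ in the class, let $g_t=\psi_\mu-\psi^t$, as in Lemma 4. Since $|\varphi^t-\varphi_\mu|\le t$, we have $|g_t|\le t$. Also $g_t$ is a difference of two convex functions with Lipschitz constant at most $\sup_\Omega|x|$.

Bronshtein's theorem [3] states that uniformly bounded, uniformly Lipschitz convex functions on a cube in $\mathbb R^d$ have sup-norm $\delta$-entropy $O(\delta^{-d/2})$. By rescaling, all the functions $g_t$ admit one common sup-norm $\delta$-net on $B$, of log-cardinality at most
$$C(\ell/\delta)^{d/2}\le C\mathfrak m^{d/(2q)}\delta^{-\alpha}.$$

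For $1\le j\le J$ put $t_j=2^{-j}$, $F_j=g_{t_j}/t_j$ and $D_j=F_j-F_{j-1}$, with $F_0=0$. Lemma 4(c) gives $\pi(F_j\ne f)\le2A^2t_j^2$. Hence
$$\|f-F_J\|_{L^2(\pi)}\le3A\delta,\qquad \pi(D_j\ne0)\le10A^2t_j^2 .$$

Replace each $g_{t_j}$ by a nearest element of the net. This gives functions $\hat D_j$ with $|\hat D_j-D_j|\le2\delta/t_j$ on $B$. Now threshold:
$$\tilde D_j=\hat D_j\,1\{|\hat D_j|>2\delta/t_j\}.$$
On $B$, the function $\tilde D_j$ vanishes wherever $D_j$ does, and $|\tilde D_j-D_j|\le4\delta/t_j$. So $\|1_B(\tilde D_j-D_j)\|_{L^2(\pi)}\le13A\delta$.

Thus $f$ is within $17JA\delta$ of $1_B\sum_j\tilde D_j$, a function determined by $J$ elements of the net. To finish, take the least $J$ with $17J2^{-J}\le\varepsilon$. ∎

**Halving the sample.** Let $\mu_m$ be the empirical measure of the first $m$ terms of an i.i.d. sequence. Put
$$\Delta_m=\mu_m-\mu_{2m},\qquad \mu_{m,s}=\mu_{2m}+s\Delta_m,\qquad A_s=(1-s)^{-1/2}\quad(0\le s<1).$$
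Then $\mu_{2m}\le A_s^2\mu_{m,s}$ and $\int_0^1A_s\,ds=2$. If $\mu_m,\mu_{2m}\in\mathcal P(K,R)$ and $h\in\mathcal T$, Lemma 2 gives
$$\theta_h(\mu_m)-\theta_h(\mu_{2m})=\int_0^1\Delta_m(f_{h,\mu_{m,s}})\,ds,\qquad f_{h,\mu_{m,s}}\in\mathcal F(\mu_{2m},A_s).\tag{6}$$

Define
$$W_m(A,\varepsilon)=\sup\big\{|\Delta_m(f-f')|:\ f,f'\in\mathcal F(\mu_{2m},A),\ \|f-f'\|_{L^2(\mu_{2m})}\le A\varepsilon\big\}.$$
In particular, $|\Delta_m(f)|\le W_m(A,1)$ for every $f$ in the class.

Swap observations $i$ and $m+i$ independently, each pair with probability $1/2$. This preserves the law of the sample and does not change $\mathcal F(\mu_{2m},A)$. Conditionally on the sample, it makes $f\mapsto\sqrt m\,\Delta_m(f)$ a Rademacher process, sub-Gaussian for the metric of $L^2(\mu_{2m})$. We may therefore apply Dudley's entropy bound [7, 29] with Lemma 6.

* **Case $\alpha<2$**, which means $d\le3$ and $q>2d/(4-d)$. The entropy integral converges, and $d/(2q)\le1$. For any fixed $\kappa\in(0,1-\alpha/2)$,
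$$\big(\mathbb E\,W_m(A,\varepsilon)^2\big)^{1/2}\le CA\,\varepsilon^\kappa m^{-1/2}.\tag{7}$$
Here $C$ depends on the sampling law only through a bound on its $q$-th moment.

* **Case $d\ge4$, with support in $\{|y|\le R\}$.** Stop the chaining at radius $A\varepsilon_0$, where $\varepsilon_0=m^{-2/d}$. Bound the remainder using $|\Delta_m|\le\mu_{2m}$. For $m\ge2$ this gives
$$\mathbb E\,W_m(A,1)\le CA\Big(\varepsilon_0+m^{-1/2}\int_{\varepsilon_0}^1\varepsilon^{-d/4}\big(\log\tfrac e\varepsilon\big)^{\frac12+\frac d4}d\varepsilon\Big)\le CA\,m^{-2/d}(\log m)^d.\tag{8}$$

## 7. Proof of Theorem 2

Let $P_n\to\nu$ have bounded $q$-th moments. Fix $K$, and choose $R$ and $\chi$ as in Section 5. For each $n$, apply the halving construction to an infinite sample from $P_n$, so that $\mu_n=\nu_n$. We suppress the dependence of $\mu_m$ on $n$.

**The bias is negligible.** Fix $h\in\mathcal T$. On the event $\{\mu_m,\mu_{2m}\in\mathcal P(K,R)\}$ put
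$$r_m=\int_0^1\Delta_m\big(f_{h,\mu_{m,s}}-f_{h,\mu_{2m}}\big)\,ds,$$
and put $r_m=0$ elsewhere. We claim that
$$\sup_{m\ge n}\sqrt m\,\mathbb E|r_m|\to0\quad\text{as }n\to\infty.\tag{9}$$

It suffices to consider an arbitrary sequence $m=m_n\ge n$. By Hoeffding's inequality, $\mu_m$ and $\mu_{2m}$ converge to $\nu$ a.s., and hence so does $\mu_{m,s}$. Apply Proposition 5 at the points $y_n=Q_{\mu_{2m}}(x)$, which converge to $Q(x)\in S$ for a.e. $x$. Bounded convergence gives
$$e_{m,s}:=\|f_{h,\mu_{m,s}}-f_{h,\mu_{2m}}\|_{L^2(\mu_{2m})}\to0\quad\text{a.s.}$$

The integrand of $r_m$ is bounded in absolute value by
$$W_m(A_s,\varepsilon)+2W_m(A_s,1)\,1\{e_{m,s}>\varepsilon\}.$$
By (7), Cauchy–Schwarz and dominated convergence in $s$, we get $\limsup\sqrt m\,\mathbb E|r_m|\le C\varepsilon^\kappa$. Letting $\varepsilon\to0$ proves (9).

The variable $\Delta_m(f_{h,\mu_{2m}})\,1\{\mu_{2m}\in\mathcal P(K,R)\}$ is bounded. It has mean zero, by exchanging the two halves of the sample. Also $\chi(\mu_m)=\chi(\mu_{2m})=1$ outside an event of probability at most $2e^{-cm}$. So (6) gives
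$$\big|\mathbb E\tilde\theta_h(\mu_m)-\mathbb E\tilde\theta_h(\mu_{2m})\big|\le\mathbb E|r_m|+Ce^{-cm}.$$

For fixed $n$, we have $\mathbb E\tilde\theta_h(\mu_m)\to\theta_h(P_n)$ as $m\to\infty$. Summing over $m=2^jn$ and using (9),
$$\mathbb E\tilde\theta_h(\nu_n)-\theta_h(P_n)=o(n^{-1/2}).$$
Put $U_n=\sqrt n(\varphi_n-\varphi_{P_n})$. Together with Section 5, this gives
$$\int gU_n\Rightarrow N\big(0,\nu(f_{g^\circ}^2)\big)\quad\text{for every }g\in L^\infty(K).\tag{10}$$

**Tightness in $L^1(K)$.** Fix $\varepsilon\in(0,1)$. Choose a window $K'\supset K$ with $\rho(\Omega\setminus K')\le\varepsilon^2/8$, and choose $R'$ with $\sup_nP_n(|y|>R')\le\eta_{K'}/4$. Let $\mathcal P'=\mathcal P(K,R)\cap\mathcal P(K',R')$.

Let $\Pi$ be the operator that averages over the pieces of a finite partition of $K$. The embedding $H^{1/4}(K)\subset L^2(K)$ is compact [6, Theorem 7.1]. So for any $\omega>0$ we can choose the partition such that $\|v-\Pi v\|_{L^2(K)}\le\omega[v]_K$ for all $v$.

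Let $h\in\mathcal T$ satisfy $\Pi h=0$, and let $\mu\in\mathcal P'$ be finitely supported. Put $f=f_{h,\mu}$ and $u=f\circ Q_\mu$. By (2) and Lemma 3(a),
$$\mathcal E(f)=\int h\,(u-\Pi u)\le C\omega\,\mathcal E(f)^{1/2},$$
so $\mathcal E(f)\le C\omega^2$. Now apply Lemma 3(a) on $K'$, and use $|u|\le1$ outside $K'$. For small enough $\omega$ this gives
$$\|f\|^2_{L^2(\mu)}=\operatorname{Var}_\rho(u)\le C(K',R')\,\omega^2+4\rho(\Omega\setminus K')\le\varepsilon^2 .$$
In particular, $\|f_{h,\mu_{m,s}}\|_{L^2(\mu_{2m})}\le A_s\varepsilon$ whenever $\mu_m,\mu_{2m}\in\mathcal P'$.

For every $U\in L^1(K)$,
$$\|U-\Pi U\|_{L^1(K)}\le\frac2{c_0}\sup\Big\{\int hU:\ h\in\mathcal T,\ \Pi h=0\Big\}.$$
With probability tending to one, all the measures $\mu_{2^jn}$, $j\ge0$, lie in $\mathcal P'$. On that event, telescoping (6) yields
$$\|U_n-\Pi U_n\|_{L^1(K)}\le\frac{2\sqrt n}{c_0}\sum_{j\ge0}\int_0^1W_{2^jn}(A_s,\varepsilon)\,ds.$$

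By (7), the right side has expectation at most $C\varepsilon^\kappa$, with $C$ independent of $\varepsilon$ and $n$. By (10), the finite-dimensional variables $\Pi U_n$ are tight. Hence $(U_n)$ is tight in $L^1(K)$, and (10) identifies its limit.

The bootstrap statement follows because the empirical $q$-th moments are a.s. bounded. ∎

## 8. Proof of Theorem 3

**(a)** All measures involved lie in $\mathcal P(K,R)$. By duality, (6) and (8),
$$\mathbb E\|\varphi_n-\varphi\|_{L^1(K)}\le C\sum_{j\ge0}\int_0^1\mathbb E\,W_{2^jn}(A_s,1)\,ds\le Cn^{-2/d}(\log n)^d .$$

Let $K'$ be a window containing a neighbourhood of $K$. The maps $Q_n$ and $Q$ are bounded gradients of convex functions, so their total variations on $K'$ are uniformly bounded. Mollifying at a small scale $r$ gives
$$\|Q_n-Q\|_{L^1(K)}\le C\big(r+r^{-1}\|\varphi_n-\varphi\|_{L^1(K')}\big).$$
Take expectations and optimize over $r$.

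**(b)** After a translation, $[-3a,3a]^d\subset\Omega$ for some $a>0$. Choose $b$ with $ab>1+\sup_\Omega|x|^2/2$. Ignoring additive normalizations, which cancel below, put
$$\varphi(x)=\max\big\{|x|^2/2,\ b(|x|_\infty-a)\big\},\qquad \nu=(\nabla\varphi)_\#\rho .$$
The support of $\nu$ consists of a central part, on which $\psi(y)=|y|^2/2$, and the atoms $\pm be_j$, at which $\psi=ab$.

Let $D(x,y)=\varphi(x)+\psi(y)-x\cdot y\ge0$. Then
$$D(x,y)=\varphi(x)-\tfrac12|x|^2+\tfrac12|x-y|^2\quad\text{for central }y,\qquad D(x,\pm be_j)\ge b(a-|x|_\infty).\tag{11}$$

Write $\psi_n=\psi_{\nu_n}$. Since $x\cdot Q_n-\psi_n(Q_n)\ge x\cdot Q-\psi_n(Q)$, we have
$$D(x,Q_n(x))\le(\psi-\psi_n)(Q_n(x))-(\psi-\psi_n)(Q(x)).$$
By Lemma 1, the right side tends to zero uniformly in $x$, almost surely. If $|x|_\infty\ge2a$ and $y$ is central, then $D(x,y)>1$ by (11). So, almost surely for large $n$, both $Q_n$ and $Q$ take values in $\{\pm be_j\}$ a.e. on $\{|x|_\infty\ge2a\}$. In particular, $\psi(Q_n)=\psi(Q)$ there.

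Take $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-2a,2a]^d$, and put $\xi(x)=\zeta(x)\rho(x)x$. From the identity $x\cdot(Q_n-Q)=\psi(Q_n)-\psi(Q)-D(x,Q_n)$ we obtain, almost surely for large $n$,
$$\int\xi\cdot(Q_n-Q)\,dx=(\nu_n-\nu)(\psi)-\int\zeta(x)\,D(x,Q_n(x))\,d\rho(x).$$

At least half of the volume of $[-a/2,a/2]^d$ lies at distance at least $c'n^{-1/d}$ from every sample point. By (11), the last integral is therefore at least $2cn^{-2/d}$, for a deterministic $c>0$.

Finally, $d\ge4$ gives $n^{-2/d}\ge n^{-1/2}$. The classical central limit theorem then shows that
$$\liminf_n\ \mathbb P\big((\nu_n-\nu)(\psi)\le cn^{-2/d}\big)>\tfrac12,$$
which proves the claim. ∎
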